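\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand\Ucal{\mathcal{U}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\MA{\mathrm{MA}}
\newcommand\Seq[1]{\langle #1 \rangle}
\newcommand\res{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Non-Tukey-Top Ultrafilters without Large Cardinals}
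\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, from the consistency of ZFC alone, that there may be a uniform ultrafilter over $\omega_1$ which is not Tukey-equivalent to $[2^{\aleph_1}]^{<\omega}$.
Benhamou, Moore, and Serafin had obtained such an ultrafilter from an $\omega_1$-dense ideal.
Our construction works at every uncountable cardinal and yields regular ultrafilters.
In the resulting model $\MA_{\omega_1}$ holds, and neither $\omega^{\omega_1}$ nor any of Todorcevic's ultrafilters $\Ucal(T)$ is Tukey-top.
We also show that large cardinals cannot be avoided in the presence of CH, since CH implies that every regular ultrafilter over $\omega_1$ is Tukey-top.
As a consequence, CH implies that every uniform ultrafilter over $\omega_1$ has character $2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

An ultrafilter is a directed set under reverse inclusion.
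Its complexity can be measured by its \emph{character}, the least size of a base, or more finely by its position in the Tukey order.
For an ultrafilter over $\kappa$, the largest possible character is $2^\kappa$ and the largest possible Tukey type is that of $[2^\kappa]^{<\omega}$.
Ultrafilters of this type are called \emph{Tukey-top}.
Isbell~\cite{Isbell} showed that every infinite cardinal carries a uniform Tukey-top ultrafilter, and asked whether $\omega$ carries a nonprincipal ultrafilter of any other type.
Our subject is the uncountable form of his question:

\begin{question}
Let $\kappa$ be an uncountable cardinal. Must every uniform ultrafilter over $\kappa$ be Tukey-top?
\end{question}

\noindent
A Tukey-top ultrafilter has maximal character, so this is closely tied to Kunen's problem of whether a uniform ultrafilter over $\omega_1$ can have character less than $2^{\aleph_1}$.

Over $\omega$, non-Tukey-top ultrafilters consistently exist by work of Milovich~\cite{Milovich} and of Dobrinen and Todorcevic~\cite{DT}, and consistently do not exist by work of Cancino-Manr\'iquez and Zapletal~\cite{CZ}.
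Over uncountable cardinals, the combinatorial content of the question was studied by Kanamori~\cite{Kanamori78} under the name of cohesiveness; see also~\cite{Benhamou}.

The closest predecessor of this paper is the work of Benhamou, Moore, and Serafin~\cite{BMS}, who proved that Isbell's question at $\omega_1$ is independent of ZFC, granted large cardinals.
They showed that the answer is positive after adding $2^{\aleph_1}$ Cohen reals.
For a negative answer they assumed $\diamondsuit$ and the existence of a normal $\omega_1$-dense ideal over $\omega_1$.
They proved that a non-regular ultrafilter which Laver~\cite{Laver} had built from these hypotheses is not even \emph{$\omega_1$-Tukey-top}: among any $2^{\aleph_1}$ of its members, there are uncountably many whose intersection is again a member.
They asked whether large cardinals are needed for a non-Tukey-top, or for a non-$\omega_1$-Tukey-top, uniform ultrafilter over $\omega_1$, and whether such ultrafilters have to be non-regular~\cite[Q.~7.6, 7.7]{BMS}.

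Our main result answers these questions in the negative.
It removes the large cardinals from their theorem and extends it to all uncountable cardinals.

\begin{theorem*}
Assume GCH and let $\kappa$ be an uncountable cardinal.
In some c.c.c.\ forcing extension, $\MA_\kappa$ holds, $2^{\aleph_0}=2^\kappa=\kappa^{++}$, and every infinite cardinal $\nu\leq\kappa$ carries a regular ultrafilter which is not $\omega_1$-Tukey-top, and hence not Tukey-top.
\end{theorem*}

\begin{cor*}
If ZFC is consistent, then it neither proves nor refutes that all uniform ultrafilters over $\omega_1$ are Tukey-top.
\end{cor*}

The same model settles a further question from~\cite{BMS}, namely whether ZFC proves that $\omega^{\omega_1}$, ordered pointwise, is Tukey-top~\cite[Q.~7.1]{BMS}.
It also bears on the ultrafilter $\Ucal(T)$ which Todorcevic~\cite{Todorcevic} associated to a coherent Aronszajn tree $T$.
By~\cite[\S6]{BMS}, PFA implies that $\Ucal(T)$ is Tukey-top, and we find that $\MA_{\omega_1}$ does not.

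\begin{theorem*}
It is consistent relative to ZFC that $\MA_{\omega_1}$ holds, $\omega^{\omega_1}$ is not Tukey-top, and no ultrafilter of the form $\Ucal(T)$ is $\omega_1$-Tukey-top.
\end{theorem*}

The continuum is at least $\aleph_3$ in our models, whereas Laver's ultrafilter is constructed under CH.
This difference is essential.

\begin{theorem*}
Assume CH. Every regular ultrafilter over $\omega_1$ is Tukey-top.
If moreover $2^{\aleph_1}>\aleph_2$, then so is every uniform ultrafilter over $\omega_1$.
\end{theorem*}

Thus, under CH, a non-Tukey-top uniform ultrafilter over $\omega_1$ is non-regular and does require large cardinals.
We also obtain a restriction on possible solutions to Kunen's problem and its analogues at other successor cardinals.

\begin{cor*}
If $2^\mu=\mu^+$, then every uniform ultrafilter over $\mu^+$ has character $2^{\mu^+}$.
\end{cor*}

\noindent
Some hypothesis is needed here: Raghavan and Shelah~\cite{RS} showed from large cardinals that $\aleph_{\omega+1}$ may carry a uniform ultrafilter of character less than $2^{\aleph_{\omega+1}}$.

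Several ingredients of the forcing construction are classical.
The iteration is of the kind used by Solovay and Tennenbaum~\cite{ST}.
We analyze it by an isomorphism-of-names argument, a technique going back to Kunen, using suborders familiar from iterations with partial memory (see e.g.~\cite{ShelahCov}).
Growing an ultrafilter along an iteration is also Kunen's idea, from his model with an ultrafilter of small character over $\omega$.
The main new step is lemma~\ref{lem:ccc}.
Given $\omega_1$ isomorphic names for subsets of $\kappa$, it shows that the natural poset adding an uncountable subfamily with large intersection is c.c.c.\ at the stage where the supports of the names accumulate.

Section~\ref{sec:prelim} collects definitions and the results which we quote.
Section~\ref{sec:names} develops the forcing tools, and section~\ref{sec:model} uses them to prove the first two theorems above.
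Section~\ref{sec:CH}, which can be read directly after section~\ref{sec:prelim}, contains the results under CH.
Some problems which we have not been able to solve are listed in section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Our reference for forcing and Martin's Axiom is~\cite{Kunen}.
Forcing posets are preorders, and $q\leq p$ means that $q$ is the stronger condition.
For sets of ordinals, $A<B$ means that every element of $A$ is less than every element of $B$.
We will use the following theorem to obtain a diamond sequence from GCH.

\begin{theorem}[Shelah~\cite{ShelahDiamonds}]\label{thm:diamond}
If $\theta$ is an uncountable cardinal and $2^\theta=\theta^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\{\delta<\theta^+\mid\cf(\delta)\neq\cf(\theta)\}$.
\end{theorem}

\subsection{The Tukey order}

For directed sets $D$ and $E$, we write $D\leq_T E$ if some map from $D$ to $E$ sends unbounded sets to unbounded sets.
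The following terminology is that of~\cite{BMS}.

\begin{definition}
Let $\mu\leq\lambda$ be infinite cardinals.
A directed set is \emph{$(\mu,\lambda)$-Tukey-top} if it has a subset of size $\lambda$ with no bounded subset of size $\mu$.
An ultrafilter over $\kappa$ is \emph{$\mu$-Tukey-top} if it is $(\mu,2^\kappa)$-Tukey-top under $\supseteq$.
\end{definition}

A directed set of size $\lambda$ is Tukey-equivalent to $[\lambda]^{<\omega}$ exactly when it is $(\omega,\lambda)$-Tukey-top~\cite{Tukey}, and it is then called \emph{Tukey-top}.
Note that Tukey-top ultrafilters are $\omega_1$-Tukey-top, and that a subfamily of an ultrafilter is bounded if and only if its intersection is in the ultrafilter.

\begin{fact}\label{fact:seq}
Let $\mu<\lambda$ be infinite cardinals.
Suppose that $\Seq{X_\xi\mid\xi<\lambda}$ is a sequence of members of an ultrafilter $\Ucal$, and that $\bigcap_{\xi\in I}X_\xi\notin\Ucal$ for all $I\in[\lambda]^\mu$.
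Then $\Ucal$ is $(\mu,\lambda)$-Tukey-top and has character at least $\lambda$.
\end{fact}

\begin{proof}
A member of $\Ucal$ is contained in $X_\xi$ for fewer than $\mu$ values of $\xi$.
So if $\mathcal B\subseteq\Ucal$ and each $X_\xi$ contains a member of $\mathcal B$, then $|\mathcal B|\geq\lambda$.
This applies both to $\{X_\xi\mid\xi<\lambda\}$ and to any base of $\Ucal$.
\end{proof}

\subsection{Ultrafilters}

An ultrafilter $\Ucal$ over $\kappa$ is \emph{uniform} if it has no member of size less than $\kappa$.
It is \emph{$(\mu,\kappa)$-regular} if there is a sequence $\Seq{Z_\alpha\mid\alpha<\kappa}$ of members of $\Ucal$ such that each point lies in $Z_\alpha$ for fewer than $\mu$ values of $\alpha$, and it is \emph{regular} if it is $(\omega,\kappa)$-regular.
Regular ultrafilters are uniform.
They exist over every infinite $\kappa$: identify $\kappa$ with $[\kappa]^{<\omega}$ and take an ultrafilter containing $\{s\mid\alpha\in s\}$ for each $\alpha<\kappa$.

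\begin{fact}\label{fact:project}
Let $\mu<\lambda$ be infinite cardinals.
If $\kappa$ carries a regular ultrafilter which is not $(\mu,\lambda)$-Tukey-top, then so does every infinite cardinal $\nu\leq\kappa$.
\end{fact}

\begin{proof}
Let $\Ucal$ be the given ultrafilter, with regularity witnessed by $\Seq{Z_\alpha\mid\alpha<\kappa}$.
Define $f:\kappa\to[\nu]^{<\omega}$ by $f(\beta)=\{\alpha<\nu\mid\beta\in Z_\alpha\}$.
The ultrafilter $f_*\Ucal=\{X\subseteq[\nu]^{<\omega}\mid f^{-1}[X]\in\Ucal\}$ contains $\{s\mid\alpha\in s\}$ for each $\alpha<\nu$, so it is regular.
If some family witnessed that $f_*\Ucal$ is $(\mu,\lambda)$-Tukey-top, then fact~\ref{fact:seq} would apply to the preimages of its members, and $\Ucal$ would be $(\mu,\lambda)$-Tukey-top.
\end{proof}

The positive half of the independence result is already known.

\begin{theorem}[Benhamou-Moore-Serafin {\cite[\S4.2]{BMS}}]\label{thm:Cohen}
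Let $\kappa$ be an uncountable cardinal.
After adding $2^\kappa$ Cohen reals, every uniform ultrafilter over $\kappa$ is Tukey-top.
\end{theorem}

\noindent
As reported in~\cite{BMS}, the case $\kappa=\omega_1$ was found independently by Chapital.
We also quote two results on non-regular ultrafilters.

\begin{theorem}[Deiser-Donder~\cite{DD}]\label{thm:DD}
If it is consistent that there is a non-regular uniform ultrafilter over $\omega_1$, then it is consistent that there is an inaccessible cardinal which is a stationary limit of measurable cardinals.
\end{theorem}

\begin{theorem}[Laver~\cite{Laver}]\label{thm:Laver}
Under $\MA_{\omega_1}$, all uniform ultrafilters over $\omega_1$ are regular.
\end{theorem}

\section{Homogeneous Sequences of Names}\label{sec:names}

Throughout this section we assume GCH, fix an uncountable cardinal $\kappa$, and set $\lambda=\kappa^{++}$.

\subsection{Iterations of small posets}

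Any poset of size at most $\kappa$ with a greatest element is forcing equivalent to a preorder on $\kappa$ in which $0$ is greatest; simply pull the order back along a surjection.
We may therefore present iterations of such posets in the following concrete form.
For $A\subseteq\lambda$, let $\Pbb_A$ be the set of all finite partial functions from $A$ to $\kappa$.

\begin{definition}
A \emph{small iteration} of length $\theta\leq\lambda$ consists of orderings of the sets $\Pbb_\alpha$ for $\alpha\leq\theta$, together with names $\dot\Qbb_\zeta$ and antichains $W_{\zeta,a,b}$ for $\zeta<\theta$ and $a,b<\kappa$, such that:
\begin{enumerate}
\item $\dot\Qbb_\zeta$ is a $\Pbb_\zeta$-name for a c.c.c.\ preorder $(\kappa,\leq_\zeta)$ in which $0$ is greatest;
\item $q\leq p$ if and only if $\dom(p)\subseteq\dom(q)$ and $q\res\zeta\Vdash q(\zeta)\leq_\zeta p(\zeta)$ for all $\zeta\in\dom(p)$;
\item $W_{\zeta,a,b}$ is a maximal antichain of $\Pbb_\zeta$ whose elements decide $a\leq_\zeta b$.
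\end{enumerate}
A set $A\subseteq\theta$ is \emph{closed} if $W_{\zeta,a,b}\subseteq\Pbb_A$ whenever $\zeta\in A$ and $a,b<\kappa$.
\end{definition}

The poset $\Pbb_\theta$ embeds densely into the usual finite support iteration of the $\dot\Qbb_\zeta$, as the conditions all of whose coordinates are check names.
In particular it is c.c.c., so the antichains $W_{\zeta,a,b}$ are countable.
Hence every subset of $\theta$ of size at most $\kappa$ is contained in a closed set of size at most $\kappa$.
Every ordinal $\gamma\leq\theta$ is closed.
We give each $\Pbb_A$ the order inherited from $\Pbb_\theta$.

The advantage of this presentation is that every finite partial function is a condition.
Clearly $q\supseteq p$ implies $q\leq p$.
Since $q\res\zeta\supseteq q\res(Z\cap\zeta)$ for every set $Z$, the definition of the order also gives the following.

\begin{fact}\label{fact:cover}
If $\dom(p)$ is covered by sets $Z$ such that $q\res Z\leq p\res Z$, then $q\leq p$.
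\end{fact}

\begin{lemma}\label{lem:restrict}
Let $A$ be closed and let $p,q\in\Pbb_\theta$.
\begin{enumerate}
\item\label{r:mono} If $q\leq p$, then $q\res A\leq p\res A$.
\item\label{r:comp} If $w\in\Pbb_A$ is compatible with $p\res A$, then $w$ is compatible with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements for conditions in $\Pbb_\alpha$, by induction on $\alpha\leq\theta$.
Let $q\leq p$ in $\Pbb_\alpha$ and let $\zeta\in A\cap\dom(p)$.
Suppose that $w\in W_{\zeta,q(\zeta),p(\zeta)}$ is compatible with $q\res(A\cap\zeta)$.
As $w\in\Pbb_A$, statement~(\ref{r:comp}) for $\Pbb_\zeta$ shows that $w$ is compatible with $q\res\zeta$.
Hence $w$ decides $q(\zeta)\leq_\zeta p(\zeta)$ positively.
It follows that $q\res(A\cap\zeta)\Vdash q(\zeta)\leq_\zeta p(\zeta)$, which proves~(\ref{r:mono}) for $\Pbb_\alpha$.

For~(\ref{r:comp}), let $r\in\Pbb_\alpha$ extend $w$ and $p\res A$.
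By~(\ref{r:mono}), $r\res A$ also extends both.
By fact~\ref{fact:cover}, $(r\res A)\cup(p\res(\theta\setminus A))$ extends $w$ and $p$.
\end{proof}

A \emph{code} is a pair $(A,N)$ with $A\in[\lambda]^{\leq\kappa}$ and $N\subseteq\kappa\times\Pbb_A$.
It codes the name $\{(\check\beta,w)\mid(\beta,w)\in N\}$.
There are $\lambda^\kappa=\lambda$ codes, and the set of codes does not depend on any iteration.

\begin{lemma}\label{lem:local}
Suppose that $(A,N)$ codes $\dot X$ and that $A$ is closed.
For $p\in\Pbb_\theta$ and $\beta<\kappa$, we have $p\Vdash\beta\in\dot X$ if and only if $N^\beta:=\{w\mid(\beta,w)\in N\}$ is predense below $p\res A$ in $\Pbb_A$.
\end{lemma}

\begin{proof}
The condition $p$ forces $\beta\in\dot X$ exactly when $N^\beta$ is predense below $p$ in $\Pbb_\theta$.
Suppose that this holds, and let $r\leq p\res A$ be in $\Pbb_A$.
Then $r\cup(p\res(\theta\setminus A))$ extends $p$, so it has a common extension $q$ with some $w\in N^\beta$.
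By lemma~\ref{lem:restrict}(\ref{r:mono}), $q\res A$ extends both $r$ and $w$.

Conversely, suppose that $N^\beta$ is predense below $p\res A$ in $\Pbb_A$, and let $q\leq p$.
Then $q\res A\leq p\res A$, so $q\res A$ is compatible with some $w\in N^\beta$.
By lemma~\ref{lem:restrict}(\ref{r:comp}), so is $q$.
\end{proof}

\begin{definition}\label{def:hom}
Let $J$ be an infinite set of ordinals.
A sequence of codes $\Seq{(A_i,N_i)\mid i\in J}$ is \emph{homogeneous} if:
\begin{enumerate}
\item the sets $A_i$ are closed and all have the same order type;
\item\label{h:blocks} there are a set $R$ and nonempty sets $B_i$ such that $A_i=R\cup B_i$ and $R<B_i<B_j$ whenever $i<j$;
\item the map $\pi_{i,j}:\Pbb_{A_i}\to\Pbb_{A_j}$ induced by the increasing bijection from $A_i$ to $A_j$ is an order isomorphism, and $N_j=\{(\beta,\pi_{i,j}(w))\mid(\beta,w)\in N_i\}$.
\end{enumerate}
If $J=\omega_1$ and $\delta=\sup\bigcup_{i<\omega_1}A_i$, we say that the sequence \emph{converges to $\delta$}.
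\end{definition}

Given a homogeneous sequence, we use $R$, $B_i$, and $\pi_{i,j}$ as above, and write $\dot X_i$ for the name coded by $(A_i,N_i)$.
Observe that $\pi_{j,k}\circ\pi_{i,j}=\pi_{i,k}$.
Also $\pi_{i,j}(w)\res R=w\res R$, since $R$ is an initial segment of every $A_i$.
By lemma~\ref{lem:local}, for every condition $p$ and every finite $F\subseteq\kappa$,
\begin{equation}\label{eq:transfer}
p\Vdash F\subseteq\dot X_i\quad\Longrightarrow\quad\pi_{i,j}(p\res A_i)\Vdash F\subseteq\dot X_j.
\end{equation}
If all of the $A_i$ are contained in $\delta$, then homogeneity depends only on the first $\delta$ stages of the iteration.

\begin{lemma}\label{lem:hom}
Suppose that a small iteration of length $\lambda$ is given, along with a sequence $\Seq{\dot X_\xi\mid\xi<\lambda}$ of $\Pbb_\lambda$-names for subsets of $\kappa$.
There are $\Xi\in[\lambda]^\lambda$ and a homogeneous sequence $\Seq{(A_\xi,N_\xi)\mid\xi\in\Xi}$ such that the name coded by $(A_\xi,N_\xi)$ is forced to equal $\dot X_\xi$.
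\end{lemma}

\begin{proof}
Using nice names and the c.c.c., choose for each $\xi<\lambda$ a code $(A_\xi,N_\xi)$ of a name forced to equal $\dot X_\xi$, such that $A_\xi$ is closed and $\xi\in A_\xi$.
If $\cf(\xi)=\kappa^+$, then $A_\xi\cap\xi$ is bounded in $\xi$.
By the pressing-down lemma and $(\kappa^+)^\kappa=\kappa^+$, there is a stationary set $\Xi$ on which $A_\xi\cap\xi$ takes a constant value $R$.
After intersecting $\Xi$ with a club, we have $A_\xi\subseteq\eta$ whenever $\xi<\eta$ are in $\Xi$.
This gives clause~(\ref{h:blocks}) of definition~\ref{def:hom}.

Now transfer $N_\xi$ and the order of $\Pbb_{A_\xi}$ along the increasing bijection between $A_\xi$ and its order type.
There are only $2^\kappa=\kappa^+$ possibilities for the order type and the two transferred relations.
Shrinking $\Xi$ to make them constant gives the other two clauses.
\end{proof}

\subsection{Adding a large intersection}

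In this subsection, fix a small iteration of length $\delta$ and a homogeneous sequence $\vec x=\Seq{(A_i,N_i)\mid i<\omega_1}$ which converges to $\delta$.
Thus for each $\gamma<\delta$, all but countably many of the $B_i$ are disjoint from $\gamma$.

\begin{definition}
In an extension by $\Pbb_\delta$, let $\Rbb(\vec x)$ consist of all pairs $(t,F)$ such that:
\begin{enumerate}
\item $t$ is a finite subset of $\omega_1$ with $0\in t$;
\item $F$ is a finite subset of $\bigcap_{i\in t}X_i$.
\end{enumerate}
Declare $(t',F')\leq(t,F)$ if $t\subseteq t'$ and $F\subseteq F'$.
\end{definition}

\begin{lemma}\label{lem:ccc}
$\Pbb_\delta$ forces that $\Rbb(\vec x)$ is c.c.c.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\Seq{\dot r_\alpha\mid\alpha<\omega_1}$ to be a sequence of pairwise incompatible elements of $\Rbb(\vec x)$.
For each $\alpha$, choose $p_\alpha\leq p$ and $(t_\alpha,F_\alpha)$ such that $p_\alpha\Vdash\dot r_\alpha=(t_\alpha,F_\alpha)$.
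Then $p_\alpha\Vdash F_\alpha\subseteq\dot X_i$ for all $i\in t_\alpha$.
To reach a contradiction, it suffices to find $\alpha\neq\alpha'$ and $q\leq p_\alpha,p_{\alpha'}$ such that
\begin{equation}\label{eq:goal}
q\Vdash F_\alpha\cup F_{\alpha'}\subseteq\dot X_i\quad\text{for all }i\in t_\alpha\cup t_{\alpha'}.
\end{equation}

Let $u_\alpha$ be the finite set $t_\alpha\cup\{i\mid\dom(p_\alpha)\cap B_i\neq\emptyset\}$.
By passing to an uncountable set of indices, we may assume that:
\begin{itemize}
\item the sets $\dom(p_\alpha)$ form a $\Delta$-system with root $d$;
\item the sets $u_\alpha$ form a $\Delta$-system with root $u$;
\item $t:=t_\alpha\cap u$ and $n:=|t_\alpha\setminus u|$ do not depend on $\alpha$.
\end{itemize}
Write $t_\alpha\setminus u=\{i(\alpha,k)\mid k<n\}$, and fix $\gamma<\delta$ with $R\cup d\subseteq\gamma$.
The sets $t_\alpha\setminus u$ are pairwise disjoint and $\vec x$ converges to $\delta$.
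So after discarding countably many indices, every $B_{i(\alpha,k)}$ is disjoint from $\gamma$.
Fix also distinct $j(0),\dots,j(n-1)<\omega_1$ such that every $B_{j(k)}$ is disjoint from $\gamma$.

We first move the relevant part of each $p_\alpha$ onto these fixed blocks.
Define
\[
p^*_\alpha:=(p_\alpha\res\gamma)\cup\bigcup_{k<n}\pi_{i(\alpha,k),j(k)}(p_\alpha\res A_{i(\alpha,k)}).
\]
Any two of the sets $\gamma,A_{j(0)},\dots,A_{j(n-1)}$ have intersection $R$, and each term of the union restricts on $R$ to $p_\alpha\res R$.
Hence $p^*_\alpha$ is a condition, and its restrictions to these sets are exactly the terms of the union.

Since $\Pbb_\delta$ is c.c.c., there are $\alpha\neq\alpha'$ and $r\leq p^*_\alpha,p^*_{\alpha'}$.
For the rest of the proof, $\epsilon$ and $\epsilon'$ range over $\{\alpha,\alpha'\}$.
By lemma~\ref{lem:restrict}(\ref{r:mono}),
\begin{equation}\label{eq:r}
r\res\gamma\leq p_\epsilon\res\gamma
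\qquad\text{and}\qquad
r\res A_{j(k)}\leq\pi_{i(\epsilon,k),j(k)}(p_\epsilon\res A_{i(\epsilon,k)}).
\end{equation}
We now copy $r\res A_{j(k)}$ back onto both $A_{i(\alpha,k)}$ and $A_{i(\alpha',k)}$.
Let $E$ be the complement in $\delta$ of $\gamma\cup\bigcup_{\epsilon,k}B_{i(\epsilon,k)}$, and define
\[
q:=(r\res\gamma)\cup(p_\alpha\res E)\cup(p_{\alpha'}\res E)\cup\bigcup_{\epsilon,k}\pi_{j(k),i(\epsilon,k)}(r\res A_{j(k)}).
\]

\begin{claim}
$q$ is a condition which extends $p_\alpha$ and $p_{\alpha'}$ and satisfies~\eqref{eq:goal}.
\end{claim}

\begin{proof}
The $2n$ indices $i(\epsilon,k)$ are distinct.
So any two of the sets $\gamma$ and $A_{i(\epsilon,k)}$ have intersection $R$, and the corresponding terms all restrict on $R$ to $r\res R$.
The set $E$ is disjoint from all of these sets.
The domains of $p_\alpha\res E$ and $p_{\alpha'}\res E$ are disjoint because $d\subseteq\gamma$.
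Thus $q$ is a condition, with $q\res\gamma=r\res\gamma$ and $q\res A_{i(\epsilon,k)}=\pi_{j(k),i(\epsilon,k)}(r\res A_{j(k)})$.
Applying the isomorphism $\pi_{j(k),i(\epsilon',k)}$ to the second inequality in~\eqref{eq:r}, we obtain
\begin{equation}\label{eq:q}
q\res A_{i(\epsilon',k)}\leq\pi_{i(\epsilon,k),i(\epsilon',k)}(p_\epsilon\res A_{i(\epsilon,k)})
\quad\text{for all }\epsilon,\epsilon',k.
\end{equation}

Since $i(\alpha',k)\in u_{\alpha'}\setminus u$, it is not in $u_\alpha$, and so $\dom(p_\alpha)$ misses $B_{i(\alpha',k)}$.
Therefore $\dom(p_\alpha)$ is covered by $\gamma$, $E$, and the sets $A_{i(\alpha,k)}$.
For each of these sets $Z$ we have $q\res Z\leq p_\alpha\res Z$.
This holds by~\eqref{eq:r} for $\gamma$, by inclusion for $E$, and by~\eqref{eq:q} with $\epsilon=\epsilon'=\alpha$ for $A_{i(\alpha,k)}$.
By fact~\ref{fact:cover}, $q\leq p_\alpha$.
Symmetrically, $q\leq p_{\alpha'}$.

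It follows that~\eqref{eq:goal} holds for $i\in t$.
Every other $i\in t_\alpha\cup t_{\alpha'}$ has the form $i(\epsilon',k)$.
For such $i$, \eqref{eq:q} and~\eqref{eq:transfer} show that $q\Vdash F_\epsilon\subseteq\dot X_i$ for both values of $\epsilon$.
\end{proof}

The claim provides the desired contradiction.
\end{proof}

A filter on $\Rbb(\vec x)$ determines sets $I\subseteq\omega_1$ and $Y\subseteq\kappa$, namely the unions of the first and of the second coordinates of its elements.
Since the filter is directed, $Y\subseteq\bigcap_{i\in I}X_i$.

\begin{lemma}\label{lem:generic}
Let $G\subseteq\Pbb_\delta$ be generic. The following hold in $V[G]$.
\begin{enumerate}
\item\label{g:I} $\Rbb(\vec x)$ forces that $\dot I$ is uncountable.
\item\label{g:Z} If $Z\subseteq\kappa$ meets $\bigcap_{i\in t}X_i$ for every finite nonempty $t\subseteq\omega_1$, then $\Rbb(\vec x)$ forces that $\dot Y$ meets $Z$.
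\item\label{g:Y} If $X_0$ is uncountable, then some condition in $\Rbb(\vec x)$ forces that $\dot Y$ is uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{g:I}), work in $V$.
Let $i<\omega_1$ and suppose that $p\Vdash(t,F)\in\Rbb(\vec x)$, so that $p\Vdash F\subseteq\dot X_0$.
Choose $j>i$ with $B_j\cap\dom(p)=\emptyset$.
Then $p\cup\pi_{0,j}(p\res A_0)$ is a condition extending $p$, and by~\eqref{eq:transfer} it forces $(t\cup\{j\},F)\in\Rbb(\vec x)$.
Hence, in $V[G]$, the conditions $(t,F)$ with $\max(t)>i$ are dense.
So $\dot I$ is forced to be unbounded in $\omega_1$, which is preserved by lemma~\ref{lem:ccc}.

For~(\ref{g:Z}), any $(t,F)$ can be extended by adding to $F$ a point of $Z\cap\bigcap_{i\in t}X_i$.

For~(\ref{g:Y}), suppose that $\dot Y$ is forced to be countable.
By lemma~\ref{lem:ccc}, there is a countable $C\in V[G]$ which is forced to contain $\dot Y$.
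But if $\beta\in X_0\setminus C$, then $(\{0\},\{\beta\})$ forces $\beta\in\dot Y$.
\end{proof}

\section{Isbell's Question without Large Cardinals}\label{sec:model}

\subsection{The model}

All of our consistency results follow from the next theorem.

\begin{theorem}\label{thm:main}
Assume GCH.
Let $\kappa$ be an uncountable cardinal, let $\lambda=\kappa^{++}$, and let $\Ucal_0$ be a uniform ultrafilter over $\kappa$.
There is a c.c.c.\ forcing extension in which $\MA_\kappa$ holds, $2^{\aleph_0}=2^\kappa=\lambda$, and there is a uniform ultrafilter $\Ucal\supseteq\Ucal_0$ over $\kappa$ with the following property.
For every sequence $\Seq{X_\xi\mid\xi<\lambda}$ of uncountable subsets of $\kappa$, there is an uncountable $I\subseteq\lambda$ such that:
\begin{enumerate}
\item\label{m:unc} $\bigcap_{\xi\in I}X_\xi$ is uncountable;
\item\label{m:meet} $\bigcap_{\xi\in I}X_\xi$ meets every ground model set $Z\subseteq\kappa$ which meets $\bigcap_{\xi\in a}X_\xi$ for all finite nonempty $a\subseteq\lambda$;
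\item\label{m:U} if $X_\xi\in\Ucal$ for all $\xi<\lambda$, then $\bigcap_{\xi\in I}X_\xi\in\Ucal$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=\{\delta<\lambda\mid\cf(\delta)=\omega_1\}$.
By theorem~\ref{thm:diamond} with $\theta=\kappa^+$, there is a $\diamondsuit(S)$-sequence $\Seq{D_\delta\mid\delta\in S}$.
Let $\Seq{c_\nu\mid\nu<\lambda}$ list all codes without repetition.
We recursively construct a small iteration of length $\lambda$, together with $\Pbb_\alpha$-names $\dot\Ucal_\alpha$ for $\alpha<\lambda$, beginning with the check name for $\Ucal_0$.
It will be forced that $\Ucal_\alpha$ is an ultrafilter over $\kappa$ in $V[G_\alpha]$ which extends $\Ucal_\zeta$ for all $\zeta<\alpha$, where $G_\alpha$ denotes the generic filter on $\Pbb_\alpha$.

At the stages outside $S$ we follow the usual bookkeeping for $\MA_\kappa$.
As $\lambda^\kappa=\lambda$, we can arrange that every c.c.c.\ preorder on $\kappa$ with greatest element $0$ in the final model is used at cofinally many of these stages.

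Call $\delta\in S$ \emph{active} if, with respect to the first $\delta$ stages, there is a homogeneous $\omega_1$-sequence which converges to $\delta$ and has all of its terms in $\{c_\nu\mid\nu\in D_\delta\}$.
If $\delta\in S$ is not active, let $\dot\Qbb_\delta$ be trivial.
If $\delta$ is active, choose such a sequence $\vec x^{\,\delta}$, and write $\dot X^\delta_i$ for the name coded by its $i$th term.
Let $\dot\Qbb_\delta$ name a preorder on $\kappa$ which is equivalent to the part of $\Rbb(\vec x^{\,\delta})$ below a condition $r_\delta$.
Here $r_\delta$ is as in lemma~\ref{lem:generic}(\ref{g:Y}) if $X^\delta_0$ is uncountable, and is $(\{0\},\emptyset)$ otherwise.
This is a legitimate iterand by lemma~\ref{lem:ccc}.
It adds an uncountable set $I_\delta\subseteq\omega_1$ and a set $Y_\delta\subseteq\bigcap_{i\in I_\delta}X^\delta_i$.

For $\alpha>0$, let $\dot\Ucal_\alpha$ name any ultrafilter extending $\bigcup_{\zeta<\alpha}\Ucal_\zeta$, subject to one requirement:
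\begin{equation}\label{eq:promise}
\text{if $\delta$ is active and $X^\delta_i\in\Ucal_\delta$ for all $i<\omega_1$, then $Y_\delta\in\Ucal_{\delta+1}$.}
\end{equation}
This can be met, since in that situation $Y_\delta$ meets every member of $\Ucal_\delta$ by lemma~\ref{lem:generic}(\ref{g:Z}).

Let $G\subseteq\Pbb_\lambda$ be generic.
The standard arguments show that $V[G]$ satisfies $\MA_\kappa$ and $2^{\aleph_0}=2^\kappa=\lambda$, and that every subset of $\kappa$ in $V[G]$ belongs to $V[G_\alpha]$ for some $\alpha<\lambda$.
Consequently $\Ucal:=\bigcup_{\alpha<\lambda}\Ucal_\alpha$ is an ultrafilter in $V[G]$, and $\Ucal\cap V[G_\alpha]=\Ucal_\alpha$ for each $\alpha$.
By the c.c.c., every subset of $\kappa$ of size less than $\kappa$ is covered by such a set from $V$, whose complement lies in $\Ucal_0$.
So $\Ucal$ is uniform.

Now let $\Seq{X_\xi\mid\xi<\lambda}\in V[G]$ be a sequence of uncountable subsets of $\kappa$.

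\begin{claim}
There are an active $\delta$ and distinct ordinals $\xi(i)<\lambda$, for $i<\omega_1$, such that $X^\delta_i=X_{\xi(i)}$ for all $i$.
\end{claim}

\begin{proof}
Work in $V$ with a sequence of names for the $X_\xi$.
Let $\Seq{(A_\xi,N_\xi)\mid\xi\in\Xi}$ be given by lemma~\ref{lem:hom}, with blocks $B_\xi$.
Define $\nu(\xi)$ by $c_{\nu(\xi)}=(A_\xi,N_\xi)$, and set $D=\{\nu(\xi)\mid\xi\in\Xi\}$.
The ordinals $\min(B_\xi)$ are unbounded in $\lambda$.
Hence there is a club of $\delta<\lambda$ such that for each $\gamma<\delta$, some $\xi\in\Xi$ satisfies
\[
\nu(\xi)<\delta\qquad\text{and}\qquad\gamma<\min(B_\xi)\leq\sup(B_\xi)<\delta.
\]
Choose $\delta\in S$ in this club with $D_\delta=D\cap\delta$.
As $\cf(\delta)=\omega_1$, we can recursively select an increasing $\omega_1$-sequence of such ordinals $\xi$ whose blocks are cofinal in $\delta$.
The corresponding codes witness that $\delta$ is active.

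The sequence $\vec x^{\,\delta}$ chosen in the construction may be a different witness.
However, its terms are distinct and belong to $\{c_\nu\mid\nu\in D\}$.
So its $i$th term is $(A_{\xi(i)},N_{\xi(i)})$, for distinct $\xi(i)\in\Xi$.
\end{proof}

Set $I=\{\xi(i)\mid i\in I_\delta\}$.
Then $I$ is uncountable and $Y_\delta\subseteq\bigcap_{\xi\in I}X_\xi$.
Conclusion~(\ref{m:unc}) follows from the choice of $r_\delta$, and conclusion~(\ref{m:meet}) follows from lemma~\ref{lem:generic}(\ref{g:Z}).
Finally, if every $X_\xi$ is in $\Ucal$, then every $X^\delta_i$ is in $\Ucal\cap V[G_\delta]=\Ucal_\delta$.
In this case $Y_\delta\in\Ucal$ by~\eqref{eq:promise}, which gives~(\ref{m:U}).
\end{proof}

\begin{remark}
Baumgartner~\cite{Baumgartner} showed that in a c.c.c.\ extension of a model of GCH, among any $\aleph_3$ uncountable subsets of $\omega_1$ there are two with uncountable intersection.
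For $\kappa=\omega_1$, conclusion~(\ref{m:unc}) says that in our extension there are uncountably many.
\end{remark}

\begin{corollary}\label{cor:regular}
If $\Ucal_0$ is regular, then in the model of theorem~\ref{thm:main} every infinite cardinal $\nu\leq\kappa$ carries a regular ultrafilter which is not $\omega_1$-Tukey-top.
\end{corollary}

\begin{proof}
The ultrafilter $\Ucal$ is regular because it extends $\Ucal_0$.
By conclusion~(\ref{m:U}), it is not $(\omega_1,\lambda)$-Tukey-top.
Now apply fact~\ref{fact:project}, noting that $2^\nu=\lambda$.
\end{proof}

Together with theorem~\ref{thm:Cohen} and the relative consistency of GCH, this gives the independence result.

\begin{corollary}
Assume GCH and let $\kappa$ be an uncountable cardinal.
The statement that every uniform ultrafilter over $\kappa$ is Tukey-top holds in one c.c.c.\ extension and fails in another.
In particular, if ZFC is consistent, then this statement for $\kappa=\omega_1$ is independent of ZFC.
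\end{corollary}

\subsection{The directed sets \texorpdfstring{$\omega^{\omega_1}$ and $\Ucal(T)$}{omega\textasciicircum omega1 and U(T)}}

We next draw the consequences of the first two conclusions of theorem~\ref{thm:main}.

\begin{corollary}
In the model of theorem~\ref{thm:main}, every subset of $\omega^\kappa$ of size $2^\kappa$ has an uncountable pointwise bounded subset.
In particular, it is consistent relative to ZFC that $\omega^{\omega_1}$ is not Tukey-top.
\end{corollary}

\begin{proof}
Identify $\kappa$ with $\kappa\times\omega$ by a bijection in $V$.
Given distinct $f_\xi\in\omega^\kappa$ for $\xi<\lambda$, let
\[
X_\xi:=\{(\beta,n)\in\kappa\times\omega\mid f_\xi(\beta)\leq n\}.
\]
Each column $\{\beta\}\times\omega$ belongs to $V$ and meets every finite intersection of these sets.
By conclusion~(\ref{m:meet}), there is an uncountable $I$ such that $\bigcap_{\xi\in I}X_\xi$ contains a point $(\beta,g(\beta))$ for each $\beta<\kappa$.
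Then $f_\xi\leq g$ for all $\xi\in I$.
\end{proof}

Let $T\subseteq\omega^{<\omega_1}$ be a \emph{coherent} Aronszajn tree, meaning that $T$ is closed under initial segments and that any two nodes of the same height differ in only finitely many places.
For $A\subseteq T$, let $\Delta(A)$ be the set of ordinals which occur as the first place of difference of two incomparable elements of $A$.
Then $\Ucal(T)$ consists of the subsets of $\omega_1$ which contain $\Delta(A)$ for some uncountable $A\subseteq T$.
Todorcevic~\cite{Todorcevic} proved that $\Ucal(T)$ is a uniform ultrafilter under $\MA_{\omega_1}$.

\begin{corollary}
In the model of theorem~\ref{thm:main}, there is no coherent Aronszajn tree $T$ for which $\Ucal(T)$ is $\omega_1$-Tukey-top.
\end{corollary}

\begin{proof}
Given $U_\xi\in\Ucal(T)$ for $\xi<\lambda=2^{\aleph_1}$, choose uncountable $X_\xi\subseteq T$ with $\Delta(X_\xi)\subseteq U_\xi$.
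Since $|T|=\aleph_1\leq\kappa$, conclusion~(\ref{m:unc}) gives an uncountable $I$ such that $X:=\bigcap_{\xi\in I}X_\xi$ is uncountable.
Then $\Delta(X)\subseteq\bigcap_{\xi\in I}U_\xi$, so this intersection is in $\Ucal(T)$.
\end{proof}

\section{Regular Ultrafilters and the Continuum Hypothesis}\label{sec:CH}

We no longer assume GCH.
In this section $\mu$ is an infinite cardinal and $\kappa=\mu^+$; the case of main interest is $\mu=\omega$.
Our aim is the following result.

\begin{theorem}\label{thm:CH}
Assume $2^\mu=\kappa$, and let $\Ucal$ be a uniform ultrafilter over $\kappa$.
If $\Ucal$ is $(\mu,\kappa)$-regular, or if $2^\kappa>\kappa^+$, then $\Ucal$ is $\mu$-Tukey-top.
\end{theorem}

Two functions on $\kappa$ are \emph{eventually different} if they agree only on a bounded set, and two subsets of $\kappa$ are \emph{almost disjoint} if their intersection is bounded.
If $2^\mu=\kappa$, then there are $2^\kappa$ pairwise eventually different functions from $\kappa$ to $\kappa$.
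Indeed, enumerate the bounded subsets of $\kappa$ in type $\kappa$, and assign to $X\subseteq\kappa$ the function sending $\alpha$ to the index of $X\cap\alpha$.
The graphs of these functions, transferred by a bijection between $\kappa\times\kappa$ and $\kappa$, are $2^\kappa$ pairwise almost disjoint unbounded subsets of $\kappa$.

A function $f:\kappa\to\kappa$ is \emph{unbounded modulo $\Ucal$} if $\{\beta\mid f(\beta)\geq\alpha\}\in\Ucal$ for all $\alpha<\kappa$.
A uniform ultrafilter $\Ucal$ over $\kappa$ is a \emph{$p$-point} if for every such $f$ there is $X\in\Ucal$ such that all fibers of $f\res X$ are bounded.
No completeness is required in this definition.
We will treat $p$-points and non-$p$-points separately, a division which is familiar from the study of non-regular ultrafilters~\cite{BK,Kanamori76}.
The first case needs no cardinal arithmetic.

\begin{lemma}\label{lem:ppoint}
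Suppose that $\theta>\mu$ and that there are $\theta$ pairwise almost disjoint unbounded subsets of $\kappa$.
Then every $(\mu,\kappa)$-regular $p$-point $\Ucal$ over $\kappa$ is $(\mu,\theta)$-Tukey-top.
\end{lemma}

\begin{proof}
Let $\Seq{E_\xi\mid\xi<\theta}$ list the almost disjoint sets, and let $\Seq{Z_\alpha\mid\alpha<\kappa}$ witness regularity.
Thus $s(\beta):=\{\alpha\mid\beta\in Z_\alpha\}$ has size less than $\mu$ for every $\beta<\kappa$.
Define $f_\xi:\kappa\to\kappa$ by
\[
f_\xi(\beta):=\sup(s(\beta)\cap E_\xi).
\]
If $\alpha\in E_\xi$, then $f_\xi\geq\alpha$ on $Z_\alpha$.
So $f_\xi$ is unbounded modulo $\Ucal$, and there is $X_\xi\in\Ucal$ such that $f_\xi\res X_\xi$ has bounded fibers.

Let $I\in[\theta]^\mu$.
Choose $\gamma<\kappa$ such that the sets $E_\xi\setminus\gamma$ for $\xi\in I$ are pairwise disjoint.
The set
\[
H:=\bigcup_{\xi\in I}\{\beta\in X_\xi\mid f_\xi(\beta)\leq\gamma\}
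\]
has size at most $\mu$.
If some $\beta\in\bigcap_{\xi\in I}X_\xi$ were outside $H$, then $s(\beta)$ would meet $E_\xi\setminus\gamma$ for every $\xi\in I$, contradicting $|s(\beta)|<\mu$.
Hence $\bigcap_{\xi\in I}X_\xi$ is contained in $H$ and is not in $\Ucal$.
Now apply fact~\ref{fact:seq}.
\end{proof}

The second case rests on Sierpi\'nski's classical device of splitting, at stage $\beta$, all of the sets listed before $\beta$.
It is also related to the use of guessing sequences along an ultrafilter by Benhamou and Goldberg~\cite{BG} and by Benhamou and Wu~\cite{BW}.

\begin{lemma}\label{lem:nonppoint}
Assume $2^\mu=\kappa$.
Every uniform ultrafilter $\Ucal$ over $\kappa$ which is not a $p$-point is $\mu$-Tukey-top.
\end{lemma}

\begin{proof}
Let $f$ witness that $\Ucal$ is not a $p$-point.
For any $h:\kappa\to\kappa$, the restriction of $f$ to $\{\beta\mid\beta\leq h(f(\beta))\}$ has bounded fibers.
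Therefore
\begin{equation}\label{eq:far}
\{\beta<\kappa\mid h(f(\beta))<\beta\}\in\Ucal.
\end{equation}

As $\kappa^\mu=\kappa$, we may list $[\kappa]^\mu$ as $\Seq{b_\gamma\mid\gamma<\kappa}$.
For each $\beta<\kappa$, choose $S_\beta\subseteq\kappa$ such that $b_\gamma\cap S_\beta$ and $b_\gamma\setminus S_\beta$ are nonempty for all $\gamma<\beta$.
To do so, relist these sets in type at most $\mu$ and recursively pick two new points from each, putting just one of the two into $S_\beta$.
Let $\Seq{g_\xi\mid\xi<2^\kappa}$ be pairwise eventually different functions from $\kappa$ to $\kappa$, and define
\[
X_\xi:=\{\beta<\kappa\mid g_\xi(f(\beta))\in S_\beta\}.
\]

Let $I\in[2^\kappa]^\mu$.
There is $\alpha_0<\kappa$ such that, for each $\alpha\geq\alpha_0$, the values $g_\xi(\alpha)$ for $\xi\in I$ are distinct.
Choose $h:\kappa\to\kappa$ such that $b_{h(\alpha)}=\{g_\xi(\alpha)\mid\xi\in I\}$ for all $\alpha\geq\alpha_0$.
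By~\eqref{eq:far} and the unboundedness of $f$, the set
\[
Z:=\{\beta<\kappa\mid f(\beta)\geq\alpha_0\text{ and }h(f(\beta))<\beta\}
\]
is in $\Ucal$.
If $\beta\in Z$, then $S_\beta$ contains some but not all of the values $g_\xi(f(\beta))$ for $\xi\in I$.
So $Z$ is disjoint from both $\bigcap_{\xi\in I}X_\xi$ and $\bigcap_{\xi\in I}(\kappa\setminus X_\xi)$, and neither of these sets is in $\Ucal$.

Either $X_\xi\in\Ucal$ for $2^\kappa$ values of $\xi$, or $\kappa\setminus X_\xi\in\Ucal$ for $2^\kappa$ values of $\xi$.
In both cases fact~\ref{fact:seq} applies.
\end{proof}

The last ingredient is known; we include its short proof for completeness.

\begin{lemma}[Benda-Ketonen~\cite{BK}]\label{lem:BK}
If there are $\kappa^{++}$ pairwise eventually different functions from $\kappa$ to $\kappa$, then every uniform ultrafilter $\Ucal$ over $\kappa$ is $(\mu,\kappa)$-regular.
\end{lemma}

\begin{proof}
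We use twice that, for infinite $\theta$, a linear order of size $\theta^+$ has an element with at least $\theta$ predecessors.
The given functions are linearly ordered by $<$ modulo $\Ucal$, so one of them, $g$, has a set $\mathcal F$ of $\kappa^+$ predecessors.
Fix injections $e_\beta:g(\beta)\to\mu$ for $\beta<\kappa$.
For $f\in\mathcal F$, let $\hat f(\beta)=e_\beta(f(\beta))$, which is defined on the set $\{\beta\mid f(\beta)<g(\beta)\}\in\Ucal$.
The functions $\hat f$ are distinct modulo $\Ucal$.
So there are $f\in\mathcal F$ and distinct $f_\alpha\in\mathcal F$, for $\alpha<\kappa$, such that $\hat f_\alpha<\hat f$ modulo $\Ucal$.

Let $Z_\alpha$ be the set of $\beta\in\dom(\hat f_\alpha)\cap\dom(\hat f)$ such that $\hat f_\alpha(\beta)<\hat f(\beta)$ and $f_\alpha(\beta)\neq f_{\alpha'}(\beta)$ for all $\alpha'<\alpha$.
The last requirement excludes only a bounded set, so $Z_\alpha\in\Ucal$.
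For each $\beta\in\dom(\hat f)$, the map $\alpha\mapsto\hat f_\alpha(\beta)$ injects $\{\alpha\mid\beta\in Z_\alpha\}$ into the ordinal $\hat f(\beta)<\mu$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:CH}]
If $2^\kappa>\kappa^+$, then $\Ucal$ is $(\mu,\kappa)$-regular by lemma~\ref{lem:BK}.
So it is $(\mu,\kappa)$-regular under either hypothesis.
If $\Ucal$ is a $p$-point, apply lemma~\ref{lem:ppoint} with $\theta=2^\kappa$.
Otherwise, apply lemma~\ref{lem:nonppoint}.
\end{proof}

Taking $\mu=\omega$ and using theorem~\ref{thm:DD}, we see that large cardinals cannot be eliminated if CH is to hold.

\begin{corollary}
If CH holds and $\Ucal$ is a non-Tukey-top uniform ultrafilter over $\omega_1$, then $\Ucal$ is non-regular and $2^{\aleph_1}=\aleph_2$.
The consistency of this situation implies that of an inaccessible stationary limit of measurable cardinals.
\end{corollary}

\begin{corollary}\label{cor:character}
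If $2^\mu=\mu^+$, then every uniform ultrafilter over $\mu^+$ has character $2^{\mu^+}$.
\end{corollary}

\begin{proof}
If $2^\kappa>\kappa^+$, this follows from theorem~\ref{thm:CH} and fact~\ref{fact:seq}.
If $2^\kappa=\kappa^+$, it is the standard fact that a uniform ultrafilter over $\kappa$ has no base of size at most $\kappa$, since any $\kappa$ sets of size $\kappa$ are split by a single set.
\end{proof}

Since ZFC provides $\aleph_2$ pairwise almost disjoint uncountable subsets of $\omega_1$, lemma~\ref{lem:ppoint} and theorem~\ref{thm:Laver} also have the following consequence.

\begin{corollary}\label{cor:MA}
Assume $\MA_{\omega_1}$.
Then $[\omega_2]^{<\omega}\leq_T\Ucal$ for every $p$-point $\Ucal$ over $\omega_1$.
\end{corollary}

\begin{remark}
It is proved in~\cite[\S6]{BMS}, by two separate forcing arguments, that under PFA the ultrafilter $\Ucal(T)$ is Tukey-top and that every function from $\omega_1$ to $\omega_1$ is bounded or one-to-one on a set in $\Ucal(T)$.
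The second property makes $\Ucal(T)$ a $p$-point, and PFA implies $2^{\aleph_1}=\aleph_2$.
So by corollary~\ref{cor:MA}, the first of these results follows from the second.
\end{remark}

\section{Questions}\label{sec:questions}

Our non-Tukey-top ultrafilters over $\omega_1$ live in models where $2^{\aleph_1}\geq\aleph_3$, and we do not know whether this can be lowered.

\begin{question}
Is it consistent that $2^{\aleph_1}=\aleph_2$ and some regular ultrafilter over $\omega_1$ is not Tukey-top?
\end{question}

\noindent
By section~\ref{sec:CH}, CH would have to fail and the ultrafilter could not be a $p$-point.
A negative answer would show that PFA makes all uniform ultrafilters over $\omega_1$ Tukey-top, which would settle~\cite[Q.~7.9]{BMS}.

The proof of lemma~\ref{lem:ccc} uses that any uncountably many of the blocks $B_i$ are cofinal in $\delta$.
For this reason our method only produces subfamilies of size $\aleph_1$.

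\begin{question}
Is it consistent that there is a uniform ultrafilter over $\omega_1$ which is not $\omega_2$-Tukey-top?
\end{question}

Finally, Kunen's problem itself is not resolved here.
Corollary~\ref{cor:character} shows that CH fails in any model giving a positive answer, and it is natural to ask whether more can be said.

\begin{question}
Does $2^{\aleph_0}<2^{\aleph_1}$ imply that every uniform ultrafilter over $\omega_1$ has character $2^{\aleph_1}$?
\end{question}

\end{document}
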